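\documentclass[pra,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,dsfont}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\id}{\mathds{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Controlled Teleportation with a Small Controller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kenigsberg and Mor [quant-ph/0609028] conjectured that complete control over
the teleportation of $m$ qubits requires the controller to hold $m$ entangled
qubits, and proved this under three limitations. We prove, with none of these
limitations, that her share must have $m$ bits of entropy. We then determine
what a smaller controller can achieve. If she holds a $d$-level system, the
smallest possible rate at which Alice and Bob can teleport without her is
$[m+O(\log md)]/d$ qubits per run, when they may pool any number of runs. Thus
$\log(m/\delta)+o(1)$ classical bits are necessary and sufficient to control
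all but $\delta$ of the $m$ qubits. The same bounds hold for the secret key
rate. For a one-bit controller the best known upper bound was about $2m/3$,
due to Liu, Yu, and Qiao [arXiv:2612.26590]. We lower it to the optimal $m/2$.
\end{abstract}

\maketitle

\section{Introduction}

Like other tasks of secure multi-party quantum computation~\cite{CGS02},
controlled teleportation begins with a \emph{sharing} phase and ends with a
\emph{reconstruction} phase~\cite{KM06}. An honest dealer, Carol, first
distributes a finite-dimensional state $\rho_{ABC}$ and keeps the share $C$.
If she later agrees, the three players use local operations and classical
communication (LOCC) to move an unknown $m$-qubit state from Alice to Bob. If
she abstains, Alice and Bob are left with $\rho=\mathrm{tr}_C\,\rho_{ABC}$, and
they may attack it with any LOCC protocol.

We write $K=2^m$, take logarithms in base 2, and denote by $\Phi_M$ the
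projector on the standard maximally entangled state of rank $M$. The
\emph{fidelity} of teleporting $\ell$ qubits is the overlap with
$\Phi_{2^\ell}$ that results when Alice teleports half of $\Phi_{2^\ell}$. A
protocol is \emph{perfect} if Carol's help gives fidelity 1 for $m$ qubits.

We measure cheating in two ways. The first is the best fidelity $F_\ell$ for
$\ell$ qubits that one copy of $\rho$ allows. It equals the best overlap with
$\Phi_{2^\ell}$ obtainable from $\rho$ by LOCC, and it takes the classical
value $2^{-\ell}$ whenever $\rho$ is separable or bound
entangled~\cite{HHH99}. A protocol is \emph{secure} if $F_m=2^{-m}$. The second
is the \emph{leak} $D$, the number of qubits per run that Alice and Bob can
teleport with vanishing error by pooling many independent runs. This is the
two-way distillable entanglement of $\rho$.

The standard protocol~\cite{KB98,YCH04} uses $m$ GHZ states,
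\begin{equation}
\Big[\tfrac1{\sqrt2}\big(\ket{\phi^+}_{AB}\ket{+}_C
+\ket{\phi^-}_{AB}\ket{-}_C\big)\Big]^{\otimes m}.
\label{ghz}
\end{equation}
It is perfect and secure. Kenigsberg and Mor~\cite{KM06} showed that a cheaper
protocol of~\cite{YCH04}, in which Carol keeps one qubit, leaks $m-1$ qubits.
They conjectured that Carol always needs $m$ entangled qubits. Their proof
assumes that $\rho_{ABC}$ is pure, that $\rho$ is separable, and that Carol
measures before hearing from the others. The last assumption matters, since
feedback can increase the entanglement that a helper provides~\cite{GS06}. Li
and Ghose~\cite{LG15} also arrived at $m$ qubits, by counting the equiprobable
outcomes of a single measurement.

Whether a small share can control many qubits is a question about
\emph{locking}~\cite{DHLST04,HHHO05,Gour07}. Liu, Yu, and Qiao~\cite{LYQ26}
recently proved that two-way distillable entanglement and secret key are
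lockable. In our terms, they found a perfect protocol in which Carol holds one
bit and the leak lies between about $m/2$ and about $2m/3$. They asked whether
$m/2$ is the true value, and what fraction one bit can lock.

We prove two results. The first is that every perfect protocol satisfies
\begin{equation}
F_m\ \geq\ \tr\rho_C^2\ \geq\ 2^{-S(C)},
\label{main1}
\end{equation}
so security requires $S(C)\geq m$. The second, which is the main one, concerns
the infimum $D^*(m,d)$ of the leak over all perfect protocols in which Carol's
share has dimension $d\geq2$:
\begin{equation}
\frac{m-\log(md)-4}{d}\ \leq\ D^*(m,d)\ \leq\ \frac{m+\log 3d}{d}.
\label{main2}
\end{equation}
The two sides agree to leading order whenever $\log d=o(m)$. In this range,
each additional bit held by Carol halves the leak.

\section{Alice and Bob can impersonate Carol}
\label{attack}

When Carol abstains, Alice can prepare a stand-in for $C$ in some state $\xi$
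and play Carol's part herself. This is a quantum version of guessing the
key~\cite{DHLST04}. We show that a suitable $\xi$ gives~(\ref{main1}).

Feed half of $\Phi_K$ into the reconstruction protocol. This defines an LOCC
channel $\Lambda$ from $ABC$ to $m$ qubit pairs held by Alice and Bob. Let
$T=\Lambda^\dagger(\Phi_K)$, so that $0\leq T\leq\id$. The honest fidelity is
$F_{\rm on}=\tr T\rho_{ABC}$, and the fidelity of the attack is
$\tr T(\rho\otimes\xi)$.

However many rounds the protocol has, each transcript acts as a product of a
completely positive map on $AB$ and one on $C$. Carol holds no part of the
output. Therefore
\begin{equation}
T=\sum_i\ket{a_i}\bra{a_i}_{AB}\otimes\ket{c_i}\bra{c_i}_C
\end{equation}
for some unnormalized vectors. Let $\ket\psi_{ABCE}$ purify $\rho_{ABC}$. For
any Hermitian $g$ on $C$ we have
$g\ket{c_i}\bra{c_i}g\leq\bra{c_i}g^2\ket{c_i}\id_C$, and so
\begin{align}
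\bra\psi gTg\ket\psi
&\leq\sum_i\bra{a_i}\rho\ket{a_i}\bra{c_i}g^2\ket{c_i}\nonumber\\
&=\tr T(\rho\otimes g^2)\ \leq\ F_m\,\tr g^2 .
\label{standin}
\end{align}
The last step is the attack with $\xi=g^2/\tr g^2$.

The choice $g=\id$ gives $F_m\geq F_{\rm on}/d$ for every protocol, perfect or
not. If the protocol is perfect then $T\ket\psi=\ket\psi$, and hence
$T\otimes\id_E\geq\ket\psi\bra\psi$. For $g=\rho_C$ the left side
of~(\ref{standin}) is then at least
$\bra\psi\rho_C\ket\psi^2=(\tr\rho_C^2)^2$. This proves the first inequality
in~(\ref{main1}). The second is Jensen's inequality.

For a pure $\rho_{ABC}$, the entropy $S(C)$ is Carol's entanglement with Alice
and Bob, so the conjecture of~\cite{KM06} holds as stated. For a mixed state
she still needs $m$ qubits of memory and $m$ bits of entropy. She does not
need entanglement, because she can measure her part of~(\ref{ghz}) at once and
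store the outcomes.

The attack also bounds the other measures of cheating. Suppose that it reaches
fidelity at least $\gamma>0$. We claim that, for $1\leq\ell\leq m$,
\begin{align}
F_\ell&\geq\gamma+(1-\gamma)2^{-\ell}-2^{1-m},\label{lowF}\\
D&\geq\gamma\,[\,m-\log(m/\gamma)-4\,].\label{lowD}
\end{align}
Alice and Bob sacrifice some pairs to check whether the attack worked, as
in~\cite{LYQ26}. We may assume that their fidelity is also at least $1/K$,
which is available for free. Twirling~\cite{HHH99} turns their state into
$\lambda\Phi_K+(1-\lambda)\id/K^2$, with $0\leq\lambda\leq1$ and
$\lambda\geq\gamma-K^{-2}$. They measure $k$ pairs in the computational basis
and accept if all outcomes agree. The accepted, unnormalized state of the other
$m'=m-k$ pairs is
\begin{equation}
\lambda\,\Phi_{2^{m'}}+x\,\id/4^{m'},\qquad x=(1-\lambda)2^{-k}.
\label{accepted}
\end{equation}

For~(\ref{lowF}), take $m'=\ell$ and output the all-zero state upon rejection.
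The fidelity is at least
$\lambda+(1-\lambda-x)2^{-\ell}\geq\lambda+(1-\lambda)2^{-\ell}-1/K$.
Replacing $\lambda$ by $\gamma$ costs at most $K^{-2}$.

For~(\ref{lowD}), take $k=\lceil\log(m/\gamma)\rceil$. We may assume that the
right side of~(\ref{lowD}) is positive, so $1\leq k<m-3$. After normalization,
the state~(\ref{accepted}) has entropy at most $1+2m'x/(\lambda+x)$. The
hashing inequality~\cite{DW05} says that the rate $S(A)-S(AB)$ is achievable
for any state. It yields
\begin{equation}
D\geq\lambda(m'-1)-x(m'+1).
\end{equation}
Both $x(m'+1)$ and $(m'-1)K^{-2}$ are at most $m2^{-k}\leq\gamma$. Hence
$D\geq\gamma(m-k-3)$, which implies~(\ref{lowD}). Setting $\gamma=1/d$ gives
the lower bound in~(\ref{main2}).

Pure states leak much more. A perfect protocol on a pure state has
$S(A)\geq m$, so hashing gives $D\geq m-S(C)$. A small controller must
therefore deal a mixed state.

\section{Carol can keep a pointer instead of a key}
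\label{protocol}

In our protocol Carol encrypts $m$ Bell pairs with a random Pauli operator.
She writes its label in one of $d$ slots, which she hands to Alice and Bob, and
she remembers only which slot she used. Each slot can be read by LOCC, but
joint properties of two or more slots are hidden, in the sense of quantum data
hiding~\cite{DLT02}. For $d=2$ this is the row and column encoding
of~\cite{LYQ26}. The random linear readout and the comparison state $\tau$
below are taken from there. We use a smaller building block and extend the
encoding to every $d$.

Let $\Gamma$ be the partial transpose on Bob's side. It preserves the
Hilbert--Schmidt norm, so by the Cauchy--Schwarz inequality a unitary $W$ on a
space of dimension $L$ satisfies
\begin{equation}
\|W^\Gamma\|_1/L\leq1.
\label{unitary}
\end{equation}

A \emph{block} consists of two qubit pairs, each split between Alice and Bob.
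Let $X_i=\sigma_x\otimes\sigma_x$ and $Z_i=\sigma_z\otimes\sigma_z$ act on pair
$i$. These four operators commute, and hence so do the $\pm1$-valued
observables
\begin{align}
U&=\tfrac12(\id+Z_1+X_2-Z_1X_2),\nonumber\\
V&=\tfrac12(\id+X_1+Z_2-X_1Z_2).
\end{align}
Alice and Bob learn $U$ by measuring $\sigma_z$ on their first qubits and
$\sigma_x$ on their second qubits. They learn $V$ by doing the opposite. The
map $\Gamma$ fixes $X_i$ and $Z_i$ and changes the sign of $X_iZ_i$. Summing
over bits $a,b,c,e$, we get
\begin{align}
(UV)^\Gamma&=\tfrac14\sum(-1)^{ab+ce+ac+be}Z_1^aX_2^bX_1^cZ_2^e\nonumber\\
&=2\,U\,\frac{\id+Z_1Z_2}{2}\,\frac{\id+X_1X_2}{2}.
\end{align}
The second line follows because the exponent equals $(a+e)(b+c)$. The last two
factors form a projector of rank 4, so
\begin{equation}
\|(UV)^\Gamma\|_1/16=1/2.
\label{half}
\end{equation}

Let $G=\mathbb F_2^{2m}$ and $q=|G|=K^2$. The system $AB$ has three parts.
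\begin{itemize}
\item There are $m$ qubit pairs. Their Bell label is a $G$-valued observable
$h$.
\item Alice has $d$ registers of dimension $q$. Their computational values are
$w_1,\dots,w_d\in G$.
\item For all $1\leq j<k\leq d$ there are $J$ blocks of \emph{type} $(j,k)$.
Each block $\beta$ is assigned two public vectors $a_\beta,b_\beta\in G$.
\end{itemize}
The content of slot $j$ is the observable
\begin{equation}
y_j=w_j+\sum_{\substack{\beta\text{ of type }(j,\cdot)\\U_\beta=-1}}a_\beta
+\sum_{\substack{\beta\text{ of type }(\cdot,j)\\V_\beta=-1}}b_\beta .
\end{equation}
The observables $h,y_1,\dots,y_d$ commute. Let $N$ be the dimension of $AB$ and
$\omega=\id/N$. In the state $\omega$ these observables are independent and
uniform, because of the registers $w_j$.

Let $E_j$ project on the event $y_j=h$, and put $p=1/d$. Carol deals
\begin{equation}
\rho_{ABC}=p\sum_{j=1}^d\rho_j\otimes\ket j\bra j_C,\qquad\rho_j=qE_j\,\omega .
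\label{state}
\end{equation}
To allow the teleportation she announces $j$. Slot $j$ involves at most one of
$U$ and $V$ on each block, so Alice and Bob read it by single-qubit
measurements. This tells them $h$, and Bob corrects the $m$ pairs to $\Phi_K$.
The protocol is perfect.

We compare $\rho=p\sum_j\rho_j$ with a mixture in which, with probability $p$,
\emph{all} the slots are correct:
\begin{equation}
\tau=q^dE_1\cdots E_d\,\omega,\qquad\sigma=p\,\tau+(1-p)\,\omega .
\end{equation}
By independence, $\tau$ is a state. Given $0<\varepsilon<1$, take
$J=\lceil6(2md+\log(1/\varepsilon))\rceil$. We claim that the public vectors
can be chosen so that

(a) $\rho\leq q^d\omega$ and $\tau\leq q^d\omega$;

(b) $\|\rho^\Gamma\|_\infty\leq K/N$;

(c) $\|(\rho-\sigma)^\Gamma\|_1\leq\varepsilon$.

Property (a) is immediate. For (b), write $E_j=\sum_{v\in G}B_v\otimes P_v$,
where $B_v$ projects on $h=v$ and $P_v$ on $y_j=v$. The $P_v$ are mutually
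orthogonal. They are diagonal in a real product basis, so $\Gamma$ fixes them.
Since $\|B_v^\Gamma\|_\infty=1/K$, we get
$\|\rho_j^\Gamma\|_\infty=q/(KN)=K/N$.

For (c), let $\chi_j(u)=(-1)^{u\cdot(h+y_j)}$, so that
$qE_j=\sum_{u\in G}\chi_j(u)$. Expand $\tau$ in these terms. The terms with at
most one nonzero argument cancel in $\sigma-\rho$, leaving
\begin{equation}
\sigma-\rho=\frac pN\sum\chi_1(u_1)\cdots\chi_d(u_d),
\label{difference}
\end{equation}
where the sum runs over tuples with at least two nonzero entries. Each summand
is a tensor product of unitaries: one on the $m$ pairs, one on Alice's
registers, and one on each block.

Fix a summand, and fix $j<k$ with $u_j,u_k\neq0$. On a block of type $(j,k)$
the unitary is $U^{u_j\cdot a_\beta}V^{u_k\cdot b_\beta}$. Draw all the public
vectors independently and uniformly. This unitary is then $UV$ with probability
$1/4$, independently for each of the $J$ blocks. By~(\ref{unitary})
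and~(\ref{half}), each such block contributes an expected factor of at most
$7/8$ to the normalized trace norm of the partial transpose. Every other factor
is at most 1. Thus
\begin{equation}
\mathbb E\,\|(\rho-\sigma)^\Gamma\|_1\leq q^d(7/8)^J\leq\varepsilon,
\end{equation}
using $(7/8)^6<1/2$. Some choice of the vectors therefore satisfies (c).

This already settles the case of a single run. If $\Lambda$ is an LOCC channel
of Alice and Bob, the operator $Q=\Lambda^\dagger(\Phi_M)$ satisfies
\begin{equation}
0\leq Q\leq\id,\qquad\|Q^\Gamma\|_\infty\leq1/M,
\label{rains}
\end{equation}
because $\Gamma\Lambda^\dagger\Gamma$ is positive and unital and
$\|\Phi_M^\Gamma\|_\infty=1/M$~\cite{Rains01}. We have $\tr Q\tau\leq1$ and
$\tr Q\omega\leq1/M$, and (c) gives $|\tr Q(\rho-\sigma)|\leq\varepsilon/M$.
Hence, for every $\ell$,
\begin{equation}
F_\ell\leq\frac1d+\Big(1-\frac1d+\varepsilon\Big)2^{-\ell}.
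\label{upF}
\end{equation}
This matches~(\ref{lowF}) to within $2^{1-m}+\varepsilon$.

\section{Pooling many runs does not beat guessing}
\label{pooling}

The leak is harder to bound. Relative-entropy bounds, including the regularized
Rains bound, stay above $m-\log d$, because mixing $d$ states lowers them by at
most $\log d$. Nor can we simply replace $\rho^{\otimes n}$ by
$\sigma^{\otimes n}$, since $\varepsilon$ is fixed before the number of runs
$n$ is chosen. We show instead that a test which is \emph{exponentially}
unlikely to accept one of two such states is also exponentially unlikely to
accept the other.

Fix $0<\eta\leq1$ and set
\begin{equation}
s=\frac{\eta}{4d},\qquad\varepsilon=2^{-24m/s^3},\qquad\kappa=3dK .
\label{parameters}
\end{equation}
Alice and Bob then hold $O(md^5/\eta^3)$ qubits per run. Define
\begin{equation}
R=(p+4s)\log\kappa=(1+\eta)\,\frac{m+\log3d}{d}.
\end{equation}
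We prove the following statement, using only (a), (b), and (c). \emph{If an
operator $Q$ on $n$ copies of $AB$ satisfies}
\begin{equation}
0\leq Q\leq\id,\quad\|Q^\Gamma\|_\infty\leq1,\quad
\frac{\|Q^\Gamma\|_1}{N^n}\leq2^{-nR},
\label{test}
\end{equation}
\emph{then}
\begin{equation}
\tr Q\rho^{\otimes n}\leq2e^{-s^2n/4}.
\label{converse}
\end{equation}

Our tool is an interpolation inequality. The idea of bounding distillation by
placing the input in an analytic family of operators is due to
Lami~\cite{Lami26}. Here the family runs along a direction in which the partial
transpose barely changes.

Let $\alpha\geq0$ and $\Delta=\Delta^\dagger$ act on $AB$. Suppose that
$\|\Delta^\Gamma\|_1\leq\varepsilon$, and that $\pm r\Delta\leq v\alpha$ for
some $0<r<1$ and $v>0$. Let $P\geq0$ act on $k$ copies, with
$\|P^\Gamma\|_\infty\leq1$. We claim that
\begin{align}
|\tr P(\alpha+\Delta)^{\otimes k}|\leq{}&
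\big[(1+v)^k\,\tr P\alpha^{\otimes k}\big]^{1-\theta}\nonumber\\
&\times\big(\|\alpha^\Gamma\|_1+1\big)^{\theta k},
\label{transfer}
\end{align}
where $\theta=\log(1/r)/\log(1/(r\varepsilon))$.

Consider the polynomial $f(z)=\tr P(\alpha+z\Delta)^{\otimes k}$. By assumption,
$r\Delta=\sqrt\alpha\,Y\sqrt\alpha$ with $\|Y\|_\infty\leq v$. On the circle
$|z|=r$ we therefore have
\begin{align}
|f(z)|&=\big|\tr\sqrt\alpha^{\,\otimes k}P\sqrt\alpha^{\,\otimes k}
(\id+zY/r)^{\otimes k}\big|\nonumber\\
&\leq(1+v)^k\,\tr P\alpha^{\otimes k}.
\end{align}
On the circle $|z|=1/\varepsilon$ we have
\begin{equation}
|f(z)|=\big|\tr P^\Gamma(\alpha^\Gamma+z\Delta^\Gamma)^{\otimes k}\big|
\leq\big(\|\alpha^\Gamma\|_1+1\big)^k .
\end{equation}
Hadamard's three-circle theorem says that $\log\max_{|z|=x}|f(z)|$ is convex in
$\log x$. At $x=1$ it gives~(\ref{transfer}).

We now prove~(\ref{converse}). Let $\mu=(1-s)\sigma+s\rho$. Then
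\begin{equation}
\mu=p'\nu+(1-p')\omega,\qquad p'=p+s(1-p),
\label{mu}
\end{equation}
where the state $\nu$ is a mixture of $\tau$ and $\rho$. Note that
$p\leq p'\leq p+s$, that $\nu\leq d\mu$, and that $\rho\leq\mu/s$. By (c),
$\|(\mu-\rho)^\Gamma\|_1\leq\varepsilon$. We apply~(\ref{transfer}) twice,
first to pass from $\rho$ to $\mu$ and then to come back.

\emph{First, we bound the effect of a few copies of $\nu$.} Let $I$ be a set of
$k$ of the $n$ runs. Write $\nu_I$ for the product state with $\nu$ on $I$ and
$\omega$ elsewhere. Let $P$ be the partial trace of $Q$ over the runs outside
$I$, divided by $N^{n-k}$. Then $P\geq0$, $\|P^\Gamma\|_\infty\leq1$, and
$\|P^\Gamma\|_1\leq N^k2^{-nR}$.

Take $\alpha=\rho+\omega$ and $\Delta=\mu-\rho$. By (b),
$\|\alpha^\Gamma\|_\infty\leq(K+1)/N$. Hence $\|\alpha^\Gamma\|_1\leq K+1$ and
$\tr P\alpha^{\otimes k}\leq(K+1)^k2^{-nR}$. By (a), we may use $r=q^{-d}$ and
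$v=1$, for which
\begin{equation}
\theta\leq\frac{2md}{\log(1/\varepsilon)}=\frac{ds^3}{12}\leq s .
\end{equation}
We have $0\leq\nu\leq d(\alpha+\Delta)$, and both $2(K+1)$ and $K+2$ are at most
$3K$. So~(\ref{transfer}) gives
\begin{equation}
\tr Q\nu_I\leq d^k\,\tr P(\alpha+\Delta)^{\otimes k}
\leq\kappa^k\,2^{-(1-s)nR}.
\label{few}
\end{equation}

\emph{Second, we bound $\tr Q\mu^{\otimes n}$.} By~(\ref{mu}),
$\mu^{\otimes n}$ is the average of $\nu_I$ over a random set $I$ that contains
each run independently with probability $p'$. If $|I|\leq(p+2s)n$, the right
side of~(\ref{few}) is at most
\begin{equation}
\kappa^{[p+2s-(1-s)(p+4s)]n}\leq\kappa^{-sn}\leq e^{-2s^2n},
\end{equation}
since $p+4s\leq1$ and $\kappa\geq12$. For larger sets we use $\tr Q\nu_I\leq1$.
By Hoeffding's inequality they have total probability at most $e^{-2s^2n}$.
Therefore
\begin{equation}
\tr Q\mu^{\otimes n}\leq2e^{-2s^2n}.
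\label{musmall}
\end{equation}

\emph{Third, we return to $\rho$.} Take $P=Q$, $\alpha=\mu$, and
$\Delta=\rho-\mu$. Since $\pm\Delta\leq\mu/s$, we may use $r=s^3$ and $v=s^2$,
for which
\begin{equation}
\theta\leq\frac{3\log(1/s)}{\log(1/\varepsilon)}\leq\frac{s^2}{8m}\leq\frac12 .
\end{equation}
By (b) and (c), $\|\mu^\Gamma\|_1+1\leq K+2\leq e^{2m}$. Now~(\ref{transfer})
and~(\ref{musmall}) give
\begin{equation}
\tr Q\rho^{\otimes n}\leq\big(2e^{-s^2n}\big)^{1-\theta}e^{s^2n/4}
\leq2e^{-s^2n/4}.
\end{equation}
This proves~(\ref{converse}).

Suppose that Alice and Bob try to teleport $\log M\geq nR$ qubits using $n$
runs. By~(\ref{rains}), their operator $Q$ satisfies~(\ref{test}), so their
fidelity vanishes exponentially. Hence $D\leq R$. Letting $\eta\to0$ completes
the proof of~(\ref{main2}). The bound holds even if they may use all completely
PPT-preserving operations, since these also obey~(\ref{rains}).

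The same rate bounds the secret key that they can distill against an
eavesdropper who holds a purification of $\rho$. We use the test of Tyagi and
Watanabe~\cite{TW15}, in the form given in~\cite[Lemma~1]{LYQ26}. Let a protocol
on $n$ runs produce keys $x,x'\in\{1,\dots,M\}$ and a public transcript $t$.
Suppose that on $\rho^{\otimes n}$ its output is within trace distance $e_n$ of
an ideal key. Let $P_0$ be its output distribution on the input
$\omega^{\otimes n}$. Accept if $x=x'$ and $P_0(x|t)\leq n/M$, and let $Q$ be the
corresponding operator on the input.

This is an LOCC measurement, so $0\leq Q,Q^\Gamma\leq\id$. Under $P_0$ the two
keys are independent given $t$, which implies
$\|Q^\Gamma\|_1/N^n=\tr Q\omega^{\otimes n}\leq n/M$. For each $t$, at most
$M/n$ values of $x$ exceed the threshold, which implies
$\tr Q\rho^{\otimes n}\geq1-1/n-e_n$. At any fixed rate above $R$,
condition~(\ref{test}) holds for large $n$, and~(\ref{converse}) forces
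$e_n\to1$. The key rate is at least $D$, so it obeys both sides
of~(\ref{main2}).

\section{Carol needs $\log m$ bits to control almost everything}

The size of Carol's share depends sharply on what is demanded of her. For
exact security, or for zero leak, she needs $m$ bits of entropy
by~(\ref{main1}), and $m$ classical bits suffice.

For a leak of at most a fixed $\delta>0$, she needs
\begin{equation}
\log(m/\delta)+o(1)
\label{logm}
\end{equation}
bits as $m\to\infty$, and this many classical bits suffice. For sufficiency,
take $\eta=m^{-1/2}$ and $d=\lceil(1+\eta)^2m/\delta\rceil$. Then $R\leq\delta$
for large $m$, and the state has polynomially many qubits. For necessity, let
$\gamma=\tr\rho_C^2$. Either $\gamma<\delta/m$, or~(\ref{lowD}) gives
$\gamma\,[m-\log(m^2/\delta)-4]\leq\delta$. In both cases
$S(C)\geq-\log\gamma\geq\log(m/\delta)-o(1)$.

For a single run, $\lceil\log(1/\delta)\rceil$ bits keep every $F_\ell$ within
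$\delta<1$ of its classical value, however large $m$ is. This follows
from~(\ref{upF}) with $\varepsilon\leq1/d$.

The case $d=2$ shows that one classical bit can lock asymptotically half of the
distillable entanglement and of the key. The states of~\cite{LYQ26} also
satisfy (a), (b), and (c), with $\varepsilon$ as small as we please once enough
blocks are used. So $1/2$ is the optimal fraction for their construction too,
in the limit of many blocks.

The loss of one of Alice's own qubits can do more harm. Take $d=4$, and store
$j$ as a Bell state of two extra qubits held by Alice. Discarding one of them
erases $j$, and lowers both rates from at least $m$ to at most
$(1+\eta)(m+\log12)/4$. The fraction $1/4$ is optimal. Replacing a lost qubit
by $\id/2$ amounts to a random Pauli error, which is trivial with probability
$1/4$, so~(\ref{lowD}) applies with $\gamma=1/4$.

These optimality statements concern states whose $m$ ebits can be unlocked from
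a single copy, as controlled teleportation requires. We do not know whether one
bit can lock a larger fraction when even the unlocked state must be distilled
collectively.

\section{Several controllers}

Suppose now that teleportation requires the consent of several controllers,
and that all but one of them may side with Alice and Bob.

The argument of Section~\ref{attack} uses only the fact that $T$ is separable
between the absent share and everything else. It therefore applies to each
controller $C'$ separately. In any perfect protocol, the others can reach
fidelity $\tr\rho_{C'}^2$ without her. Thus each controller needs $m$ bits of
entropy for exact security, and the amount~(\ref{logm}) for a leak of $\delta$.
This holds for mixed states and for any number of rounds.

Both bounds are attained by all the controllers at once. Split the pointer $j$
of~(\ref{state}) into uniformly random shares that sum to $j$ modulo $d$, and
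give one share to each controller. If one share is withheld, the remaining ones
are uniform and independent of $j$, so Alice could have generated them herself.
The bounds~(\ref{upF}) and $D\leq R$ are then unchanged. Splitting Carol's $m$
outcomes in~(\ref{ghz}) in the same way gives exact security. In particular,
(\ref{main2}) holds for any number of controllers, each holding a $d$-level
share.

\end{document}
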